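\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\V{\mathbf{V}}
\def\ma{\mathbf{a}}
\def\mb{\mathbf{b}}
\def\mt{\mathbf{t}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\ep{\varepsilon}
\def\ph{\varphi}
\begin{document}

\noindent{\LARGE\bf Elliptic compatible Lie brackets\\[2mm] and partial fractions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

\noindent We give a short proof of the theorem of Odesskii and Sokolov on compatible Lie brackets on the space of $sl_n$-valued $\theta$-functions. Each bracket of their pencil is identified with the pointwise commutator taken modulo a $\theta$-function. The Jacobi identity, the compatibility and the structure constants all follow from this identification, which also describes the non-semi-simple members of the pencil. The same method gives the polynomial Casimir elements and covers vector-valued $\theta$-functions.

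\bigskip
\centerline{\Large\bf Introduction}
\medskip

Let $[\cdot,\cdot]_1$ and $[\cdot,\cdot]_2$ be Lie brackets on one vector space. They are called compatible when the Jacobi identity holds for every member of the pencil
\begin{equation}\label{pencil}
[\cdot,\cdot]_u=[\cdot,\cdot]_1+u\,[\cdot,\cdot]_2,\qquad u\in\C .
\end{equation}
The dual space then carries a pencil of linear Poisson structures, whose Casimir functions produce commuting Hamiltonians by the Lenard--Magri scheme \cite{magri,bb}. Compatible brackets also lead to integrable equations of chiral type \cite{gs}. For their classification in the semi-simple case see \cite{pan}.

Odesskii and Sokolov \cite{os} attached such a pencil to any two $\theta$-functions $\mu_1,\mu_2$ of order $m$ without common zeros. Their main result (Proposition 1 and Theorem 1 of \cite{os}) states that the two brackets are compatible, and exhibits a basis in which the generic bracket becomes that of $\oplus_{i=1}^m sl_n$.

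The only proof known to us is the original one, which has four steps. The brackets are shown to exist by counting dimensions and comparing sums of zeros of $\theta$-functions. The Jacobi identities are obtained by expanding a double commutator and separating the coefficients of $\mu_1^2$, $\mu_1\mu_2$, $\mu_2^2$, which needs a further independence statement. An interpolation lemma is proved by another count of dimensions and zeros. Finally, the commutators of the basis elements are computed and evaluated at the interpolation nodes.

Our proof uses one lemma, a consequence of Liouville's theorem, and one congruence. The idea can be seen in the polynomial model from the introduction to \cite{os}. Let $\mu_1,\mu_2$ be coprime polynomials of degree $m$, and define two products on polynomials of degree less than $m$ by $XY=\mu_1(X\circ Y)+\mu_2(X\star Y)$. Then
$$
\frac{X}{\mu_1}\cdot\frac{Y}{\mu_1}\equiv\frac{X\circ Y+u\,X\star Y}{\mu_1}\pmod{\mu_2-u\mu_1}.
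$$
So, as long as $\mu_2-u\mu_1$ has degree $m$, the product $\circ+u\,\star$ is the multiplication of the ring $\C[z]/(\mu_2-u\mu_1)$ in disguise, and its associativity needs no verification. In the elliptic case we likewise construct the isomorphism first and let the identities follow from it. No dimensions or sums of zeros are compared, no double commutator is expanded, and no commutator of $\theta$-functions is computed.

The ingredients are not new. Evaluation at the zeros of $\mu_2-u\mu_1$ is used in the last step of the proof in \cite{os}. Our Lemma 1 is the partial fraction decomposition familiar from elliptic $r$-matrices and Lax equations \cite{bd,rs}; see \cite{bh} for its sheaf-theoretic form. Yakimova \cite{yak} proved compatibility for pencils of polynomial quotients $\mathfrak q[t]/(p)$ by comparing remainders, which is close to our argument. What we add is that these ingredients alone give the whole theorem, and for all values of $u$.

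Section 1 contains the complete proof of the main theorem. The other two sections are applications. In Section 2 we obtain the Casimir elements of \cite[Theorems 2 and 3]{os} from the residue theorem. In Section 3 we treat vector $\theta$-functions. The argument shift construction of \cite[Section 4]{os} is not considered here.

\section{Compatible brackets on $sl_n$-valued $\theta$-functions}

Put $e(z)=\exp(2\pi iz)$ and $\Gamma=\Z+\Z\tau$, where ${\rm Im}\,\tau>0$. Let $\Theta_m$ be the space of entire functions such that
$$
\mu(z+1)=\mu(z),\qquad \mu(z+\tau)=(-1)^m e(-mz)\,\mu(z).
$$
We recall the standard facts (see \cite[Appendix]{od}). The space $\Theta_m$ has dimension $m$. The generator $\theta$ of $\Theta_1$, normalized by $\theta'(0)=1$, has simple zeros at the points of $\Gamma$ and no other zeros. Every element of $\Theta_m$ has the form $c\,\theta(z-x_1)\cdots\theta(z-x_m)$.

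Fix coprime integers $1\le k<n$, put $\ep=e(k/n)$, and take $n\times n$ matrices with $\ma^n=\mb^n=1$ and $\mb\ma=\ep\,\ma\mb$. For $(\alpha,\beta)\in\Z^2\setminus n\Z^2$ put $\mt_{\alpha,\beta}=\ma^\alpha\mb^\beta$. With the indices taken modulo $n$, these matrices form a basis of $sl_n$, and
\begin{gather}
\ma\,\mt_{\alpha,\beta}\,\ma^{-1}=\ep^{-\beta}\,\mt_{\alpha,\beta},\qquad
\mb\,\mt_{\alpha,\beta}\,\mb^{-1}=\ep^{\alpha}\,\mt_{\alpha,\beta},\label{conj}\\
[\mt_{\alpha_1,\beta_1},\mt_{\alpha_2,\beta_2}]=
(\ep^{\beta_1\alpha_2}-\ep^{\beta_2\alpha_1})\,\mt_{\alpha_1+\alpha_2,\beta_1+\beta_2}.\label{comm}
\end{gather}
If both sums of indices are divisible by $n$, the coefficient in (\ref{comm}) vanishes. In this case the right-hand side is read as zero, here and below. We also put
$$
\eta_{\alpha,\beta}=\frac{k(\alpha+\beta\tau)}{n}\notin\Gamma .
$$

Let $\V_m$ be the space of entire functions $f:\C\to sl_n$ such that
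$$
f(z+1)=\ma f(z)\ma^{-1},\qquad f(z+\tau)=(-1)^m e(-mz)\,\mb f(z)\mb^{-1}.
$$
The pointwise commutator of two elements of $\V_m$ lies in $\V_{2m}$.

Let $\cO_x$ denote the ring of germs of holomorphic functions at $x$. If an entire function $\nu$ has zeros $x_1,\dots,x_s$ modulo $\Gamma$, of multiplicities $d_1,\dots,d_s$, we put
$$
\cL(\nu)=\bigoplus_{\gamma=1}^s sl_n\otimes\cO_{x_\gamma}/(\nu)\;\cong\;
\bigoplus_{\gamma=1}^s sl_n\otimes\C[\xi]/(\xi^{d_\gamma}).
$$
This is a Lie algebra under the pointwise commutator. If the zeros are simple, it is a direct sum of copies of $sl_n$, and reduction modulo $\nu$ is evaluation at the zeros.

Now let $\mu_1,\mu_2\in\Theta_m$ have no common zeros. For $u\in\C$ we write
$$
\mu=\mu_2-u\mu_1 .
$$
We call $u$ {\it regular} if the zeros of $\mu$ are simple. This excludes only the finitely many critical values of the non-constant elliptic function $\mu_2/\mu_1$.

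\medskip
{\bf Theorem 1.} {\it
{\rm (i)} Each $Z\in\V_{2m}$ equals $\mu_1P+\mu_2Q$ for exactly one pair $P,Q\in\V_m$. Hence two bilinear operations on $\V_m$ are defined by
\begin{equation}\label{def}
[f,g]=\mu_1[f,g]_1+\mu_2[f,g]_2 .
\end{equation}

{\rm (ii)} These operations are compatible Lie brackets. For every $u\in\C$ the map
$$
J_u(f)=f/\mu_1 \bmod \mu
$$
is an isomorphism of $\cG_u=(\V_m,[\cdot,\cdot]_u)$ onto $\cL(\mu)$. In particular, $\cG_u\cong\oplus_{i=1}^m sl_n$ for every regular $u$.

{\rm (iii)} Let $u$ be regular and $\mu=c\,\theta(z-x_1)\cdots\theta(z-x_m)$. Put
\begin{equation}\label{v}
v_{\alpha,\beta,\gamma}=\mu_1(x_\gamma)\,e\Big(-\frac{k\beta z}{n}\Big)\,
\frac{\theta(z-x_\gamma-\eta_{\alpha,\beta})}{\theta(-\eta_{\alpha,\beta})}
\prod_{\delta\ne\gamma}\frac{\theta(z-x_\delta)}{\theta(x_\gamma-x_\delta)}\;\mt_{\alpha,\beta}.
\end{equation}
Those of these elements with $0\le\alpha,\beta<n$ form a basis of $\V_m$. Elements with different $\gamma$ commute in $\cG_u$, and
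\begin{equation}\label{vv}
[v_{\alpha_1,\beta_1,\gamma},v_{\alpha_2,\beta_2,\gamma}]_u=
(\ep^{\beta_1\alpha_2}-\ep^{\beta_2\alpha_1})\,v_{\alpha_1+\alpha_2,\beta_1+\beta_2,\gamma},
\end{equation}
where the indices are added as integers.}

\medskip
For the proof we need partial fractions in the space $\cM$ of meromorphic $sl_n$-valued functions satisfying
$$
F(z+1)=\ma F(z)\ma^{-1},\qquad F(z+\tau)=\mb F(z)\mb^{-1}.
$$

{\bf Lemma 1.} {\it Let $sl_n$-valued principal parts be given at finitely many points $x_\gamma$ that are distinct modulo $\Gamma$. Exactly one $F\in\cM$ has these principal parts and no poles outside the sets $x_\gamma+\Gamma$.}

{\bf Proof.} The function
$$
\ph_{\alpha,\beta}(z)=e\Big(-\frac{k\beta z}{n}\Big)\,
\frac{\theta(z-\eta_{\alpha,\beta})}{\theta(-\eta_{\alpha,\beta})\,\theta(z)}
$$
is multiplied by $\ep^{-\beta}$ under $z\mapsto z+1$ and by $\ep^\alpha$ under $z\mapsto z+\tau$. By (\ref{conj}), $\ph_{\alpha,\beta}(z-x)\,\mt_{\alpha,\beta}$ lies in $\cM$. Its poles are in $x+\Gamma$, and its principal part at $x$ is $\mt_{\alpha,\beta}/(z-x)$. Linear combinations of these functions and their derivatives realize all principal parts.

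The difference of two solutions is entire and has periods $n$ and $n\tau$, so it is constant. This constant commutes with $\ma$ and $\mb$, and therefore vanishes by (\ref{conj}). $\blacksquare$

\medskip
{\bf Proof of Theorem 1.} Let $0\ne\nu\in\Theta_m$. The elements of $\V_m$ are the entire functions of the form $\nu F$ with $F\in\cM$. At a zero of $\nu$, the function $\nu F$ is holomorphic and congruent modulo $\nu$ to a given holomorphic germ $h$ exactly when $F$ has the same principal part as $h/\nu$. So Lemma 1 gives:
\begin{equation}\label{bij}
\text{reduction modulo $\nu$ is a linear bijection } \V_m\to\cL(\nu).
\end{equation}

(i) Since $\mu_1$ is invertible at the zeros of $\mu_2$, by (\ref{bij}) exactly one $P\in\V_m$ satisfies $P\equiv Z/\mu_1 \pmod{\mu_2}$. For this $P$, and for no other, $Q=(Z-\mu_1P)/\mu_2$ is entire, that is, belongs to $\V_m$.

(ii) Since $\mu_1$ is invertible at the zeros of $\mu$, the map $J_u$ is bijective by (\ref{bij}). Divide (\ref{def}) by $\mu_1^2$ and use $\mu_2/\mu_1\equiv u \pmod\mu$. We get
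$$
[J_uf,J_ug]=J_u\big([f,g]_1+u[f,g]_2\big).
$$
Thus $[\cdot,\cdot]_u$ is the bracket of $\cL(\mu)$ transported to $\V_m$, and so it is a Lie bracket for every $u$. Taking $u=0$, and then exchanging $\mu_1$ and $\mu_2$, we see that $[\cdot,\cdot]_1$ and $[\cdot,\cdot]_2$ are themselves Lie brackets.

(iii) The function (\ref{v}) is entire and is a constant multiple of $\mu(z)\ph_{\alpha,\beta}(z-x_\gamma)\mt_{\alpha,\beta}$, so it lies in $\V_m$. It vanishes at $x_\delta$ for $\delta\ne\gamma$. Setting $z=x_\gamma$, we see that $J_uv_{\alpha,\beta,\gamma}$ is the element $e(-k\beta x_\gamma/n)\,\mt_{\alpha,\beta}$ of the $\gamma$-th copy of $sl_n$. The scalar factor is multiplicative in $\beta$, so (iii) follows from (ii) and (\ref{comm}). $\blacksquare$

\medskip
{\bf Remark 1.} Part (i) is Lemma 1 of \cite{os}, the compatibility is Proposition 1, and part (iii) is Theorem 1 of that paper. Part (ii) shows in addition that $\cG_u$ is semi-simple only for regular $u$, and that it is always a direct sum of truncated current algebras.

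{\bf Remark 2.} The following interpretation is not used in this paper. Lemma 1 says that the bundle of Lie algebras on $\C/\Gamma$ defined by $\ma,\mb$ has no cohomology (cf.\ \cite{bh}). Its direct image under $\mu_2/\mu_1:\C/\Gamma\to\mathbb P^1$ is then a sum of copies of $\cO(-1)$, as in the theory of Ulrich sheaves \cite{es}. A bracket on such a bundle is linear in the homogeneous coordinates of $\mathbb P^1$, and so it is a pencil.

\section{Casimir elements as sums of residues}

We write $A$ for a nonzero pair $(\alpha,\beta)$ modulo $n$. By Lemma 1, $\ph_A$ does not depend on the integer representative of $A$. For $2\le p\le n$ let $\D_p$ be the set of tuples $(A_1,\dots,A_p)$ with zero sum, and put
$$
C_p=\sum_{\D_p}c_{A_1,\dots,A_p}\,\mt_{A_1}\otimes\cdots\otimes\mt_{A_p},\qquad
c_{A_1,\dots,A_p}=\frac1n\,{\rm tr}\big(\mt_{A_p}^{-1}\cdots\mt_{A_1}^{-1}\big).
$$
The trace is nonzero precisely on $\D_p$. The basis $\mt_A^{-1}/n$ is dual to $\mt_A$ for the trace form, so $C_p$ is an invariant tensor. The images of $C_2,\dots,C_n$ in ${\bf U}(sl_n)$ are the classical generators of the center; their symbols are multiples of ${\rm tr}\,X^p$.

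We view elements of $\V_m^{\otimes p}$ as $sl_n^{\otimes p}$-valued functions of $z_1,\dots,z_p$. For regular $u$ let $C_{p,\gamma}\in\V_m^{\otimes p}$ be the copy of $C_p$ in the $\gamma$-th summand of $\cG_u$. The map $J_u$ sends $\mu(z)\ph_A(z-x_\gamma)\mt_A$ to $\kappa_\gamma\mt_A$ in that summand, where $\kappa_\gamma=\mu'(x_\gamma)/\mu_1(x_\gamma)\ne0$. Hence
\begin{equation}\label{copy}
\kappa_\gamma^p\,C_{p,\gamma}=\sum_{\D_p}c_{A_1,\dots,A_p}
\prod_{j=1}^p\mu(z_j)\,\ph_{A_j}(z_j-x_\gamma)\;\mt_{A_1}\otimes\cdots\otimes\mt_{A_p}.
\end{equation}

For $g\in\Theta_m$ and any $u$ define
\begin{equation}\label{K}
K_p[g]=\sum_{\D_p}c_{A_1,\dots,A_p}
\Big(\sum_{r=1}^p g(z_r)\prod_{j\ne r}\mu(z_j)\,\ph_{A_j}(z_j-z_r)\Big)\,
\mt_{A_1}\otimes\cdots\otimes\mt_{A_p}.
\end{equation}
Define $K_p[g_*]$ by the same formula, using in each term the function
$$
g_*(w)=\mu'(w)-\frac mp\,\mu(w)\sum_{j=1}^p
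\frac{\theta'(w-z_j+\eta_{A_j})}{\theta(w-z_j+\eta_{A_j})},
$$
with any choice of integer representatives of the $A_j$. Note that $g_*(x_\gamma)=\mu'(x_\gamma)$. Complete $\mu_1,\mu_2$ to a basis $\mu_1,\mu_2,g_1,\dots,g_{m-2}$ of $\Theta_m$.

\medskip
{\bf Theorem 2.} {\it Let $g\in\Theta_m$ or $g=g_*$. For every $u$, the function $K_p[g]$ lies in $\V_m^{\otimes p}$ and its image in ${\bf U}(\cG_u)$ is central. For regular $u$,
\begin{equation}\label{res}
K_p[g]=\sum_{\gamma=1}^m\frac{g(x_\gamma)}{\mu'(x_\gamma)}\,\kappa_\gamma^p\,C_{p,\gamma}.
\end{equation}
The tensors $K_p[\mu_1]$, $K_p[g_i]$ and $K_p[g_*]$ are polynomials in $u$ of degrees $p-2$, $p-1$ and $p$, respectively. For every regular $u$ their images, with $2\le p\le n$, generate the center of ${\bf U}(\cG_u)$.}

{\bf Proof.} Let $u$ be regular and $z_1,\dots,z_p$ generic. For a tuple in $\D_p$ consider
$$
\Psi(w)=\frac{g(w)}{\mu(w)}\prod_{j=1}^p\mu(z_j)\,\ph_{A_j}(z_j-w).
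$$
The product is elliptic in $w$ because $\sum A_j=0$. The ratio $g/\mu$ is elliptic too: for $g=g_*$ note that the shift by $\tau$ adds $-2\pi im$ to $\mu'/\mu$ and $-2\pi i$ to $\theta'/\theta$. The poles of $g_*$ are cancelled by the zeros of the factors $\ph_{A_j}(z_j-w)$. So $\Psi$ has at most simple poles, at the points $z_r$ and $x_\gamma$. Its residue at $z_r$ is minus the $r$-th term of the inner sum in (\ref{K}). Its residue at $x_\gamma$ is $g(x_\gamma)/\mu'(x_\gamma)$ times the product in (\ref{copy}). The residues sum to zero, which proves (\ref{res}).

Thus $K_p[g]$ is an invariant element of $\cG_u^{\otimes p}$ for all regular $u$. Since both (\ref{K}) and the bracket are polynomial in $u$, the same holds for all $u$.

The coefficient of $u^{p-1}$ in $K_p[g]$, and of $u^p$ in $K_p[g_*]$, is obtained by replacing $\mu$ with $-\mu_1$, and no higher powers occur. For generic $z_2,\dots,z_p$, the resulting inner sum is congruent modulo $\mu_1(z_1)$ to an invertible multiple of $g(z_1)$, respectively of $\mu_1'(z_1)$. So the degree is exactly $p-1$ for $g\in\Theta_m\setminus\C\mu_1$, and exactly $p$ for $g_*$. By (\ref{res}) we have $K_p[\mu_2]=uK_p[\mu_1]$, so $K_p[\mu_1]$ has degree $p-2$.

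It remains to show that for regular $u$ our $m$ tensors span the same space as the $C_{p,\gamma}$. By (\ref{res}) it suffices to prove the following: if $g$ is a combination of $\mu_1,g_1,\dots,g_{m-2}$ and $g+\lambda\mu'$ vanishes at all $x_\gamma$, then $\lambda=0$ and $g=0$. The function $h=(g+\lambda\mu')/\mu$ is entire, with $h(z+1)=h(z)$ and $h(z+\tau)=h(z)-2\pi im\lambda$. So $h'$ is constant, and by periodicity $h$ is constant. Hence $\lambda=0$ and $g\in\C\mu$, which forces $g=0$. $\blacksquare$

\medskip
{\bf Remark 3.} Choose representatives with $\sum\beta_j=0$ and use $\theta(-z)=-e(-z)\theta(z)$. The inner sums in (\ref{K}) then become the functions of \cite[Theorems 2 and 3]{os} divided by $(-1)^{p-1}\prod_j\theta(\eta_{A_j})$, provided that in Theorem 3 there one reads $m/p$ for $m/n$ and $\mu_2'-u\mu_1'$ for $\mu_2'-u\mu_2'$. We regard these differences from the arXiv text, including the normalizing factor, as misprints in that text.

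\section{Families of brackets on vector $\theta$-functions}

Let $1\le l<m$ be coprime. On vectors $y=(y_\alpha)$, $\alpha\in\Z/l\Z$, define the operators
$$
(S_1y)_\alpha=e\Big(-\frac{m\alpha}{l}\Big)y_\alpha,\qquad
(S_\tau(z)y)_\alpha=e\Big(-\frac{mz}{l}-\frac{m-l-1}{2l}\Big)y_{\alpha+1}.
$$
Let $\V^d$ be the space of holomorphic $sl_n$-valued functions $f(z,y)$ that are homogeneous polynomials of degree $d$ in $y$ and satisfy
$$
f(z+1,y)=\ma f(z,S_1y)\ma^{-1},\qquad f(z+\tau,y)=\mb f(z,S_\tau(z)y)\mb^{-1}.
$$
A vector $\theta$-function is a holomorphic scalar function, linear in $y$, that obeys the same rules without the conjugations.

Let $\mu_1,\dots,\mu_{l+1}$ be vector $\theta$-functions with no common zero for $y\ne0$. Their coefficients form an $(l+1)\times l$ matrix $M(z)$ of rank $l$ for all $z$. For a column $c\in\C^{l+1}$ put
$$
\Delta_c(z)=\det\big(M(z)\,|\,c\big)=\sum_i c_i\,\Delta_i(z).
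$$
The cofactors $\Delta_i$ have no common zero, and $\sum_i\Delta_i\mu_i=0$. The shifts by $1$ and $\tau$ multiply $\Delta_c$ by a constant and by ${\rm const}\cdot e(-mz)$, respectively. So $\Delta_c$ has $m$ zeros modulo $\Gamma$ unless it vanishes identically, which happens only on a proper subspace of $\C^{l+1}$.

\medskip
{\bf Theorem 3.} {\it Each $Z\in\V^2$ equals $\sum_i\mu_iP_i$ for unique $P_1,\dots,P_{l+1}\in\V^1$. Define operations on $\V^1$ by $[f,g]=\sum_i\mu_i[f,g]_i$. Then every combination $[\cdot,\cdot]_c=\sum_ic_i[\cdot,\cdot]_i$ is a Lie bracket. If $\Delta_c\not\equiv0$, the resulting Lie algebra is isomorphic to $\cL(\Delta_c)$.}

\medskip
This contains Lemma 7 and Proposition 2 of \cite{os}. To define the isomorphism, let $x$ be a zero of $\Delta_c$. Some $\Delta_i$ is invertible at $x$, so the other $l$ forms $\mu_j$ are a basis of the linear forms in $y$ over $\cO_x$. Hence $\cO_x[y]$ is generated over $\cO_x$ by $\mu_1,\dots,\mu_{l+1}$ with the single relation $\sum\Delta_i\mu_i=0$. The substitution $\mu_i\mapsto c_i$ therefore defines a ring homomorphism $\cO_x[y]\to\cO_x/(\Delta_c)$. Taking all the zeros together, we obtain maps $J_c:\V^d\to\cL(\Delta_c)$ with
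\begin{equation}\label{Jc}
J_c[f,g]=[J_cf,J_cg],\qquad J_c(\mu_iP)=c_i\,J_cP\qquad (f,g,P\in\V^1).
\end{equation}

{\bf Lemma 2.} {\it If $\Delta_c\not\equiv0$, then $J_c:\V^1\to\cL(\Delta_c)$ is bijective.}

{\bf Proof.} After a constant linear change of the $\mu_i$ we may assume that $c=(0,\dots,0,1)$. Then $\Delta_c=\Delta_{l+1}$ is the determinant of $\mu_1,\dots,\mu_l$. Near a zero of $\Delta_c$, every holomorphic $sl_n$-valued linear form in $y$ can be written as $h=\sum_{i\le l+1}H_i\mu_i$ with holomorphic $H_i$, and $J_ch=H_{l+1}\bmod\Delta_c$. So $J_c$ is locally surjective. By the relation $\sum\Delta_i\mu_i=0$, its local kernel is the space $N$ of forms $\sum_{j\le l}H_j\mu_j$ with holomorphic $H_j$.

The form $h$ also equals $\sum_{j\le l}F_j\mu_j$ for unique meromorphic $F_j$, and prescribing $h$ modulo $N$ amounts to prescribing the principal parts of the $F_j$. The elements of $\V^1$ are the holomorphic forms $\sum_{j\le l}F_j\mu_j$ with $F_j\in\cM$, and here the $F_j$ have poles only at zeros of $\Delta_c$. Now apply Lemma 1 to each $F_j$. $\blacksquare$

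\medskip
{\bf Proof of Theorem 3.} If $\sum\mu_iP_i=0$, then (\ref{Jc}) and Lemma 2 give $\sum c_iP_i=0$ for a dense set of $c$. So all the $P_i$ vanish, which proves uniqueness.

For existence, choose $c$ with $\Delta_c\not\equiv0$ and normalize it as in Lemma 2. Near each zero of $\Delta_c$ write $Z=\sum\mu_ih_i$ with holomorphic linear forms $h_i$. By Lemma 2 there is $P_{l+1}\in\V^1$ with $h_{l+1}-P_{l+1}\in N$ at each zero. Absorbing $\mu_{l+1}(h_{l+1}-P_{l+1})$ into the terms $\mu_jh_j$, $j\le l$, we may assume that $h_{l+1}=P_{l+1}$. Next choose $P_j\in\V^1$ with $h_j-P_j\in N$ at each zero, for $j\le l$. Then $Z-\sum\mu_iP_i$, written as a quadratic form in $\mu_1,\dots,\mu_l$, has coefficients that lie in $\cM$ and have no poles. They vanish by Lemma 1.

Finally, (\ref{Jc}) gives $[J_cf,J_cg]=J_c[f,g]_c$. So $[\cdot,\cdot]_c$ is the bracket of $\cL(\Delta_c)$ transported to $\V^1$ whenever $\Delta_c\not\equiv0$. By continuity it is a Lie bracket for all $c$. $\blacksquare$

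\end{document}
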